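\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stochastic stability from one energy estimate]
{Stochastic stability of Pollicott--Ruelle resonances from one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyatlov and Zworski proved that the eigenvalues of an Anosov vector field perturbed by
a small multiple of the Laplacian converge to the Pollicott--Ruelle resonances.
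We give a short proof of their theorem, including multiplicities and smoothness of the
spectral projections up to zero viscosity. It rests on one energy estimate, obtained
from an explicit weight and an explicit multiplier. The meromorphic continuation which
defines the resonances comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $V$ be a smooth vector field generating an Anosov flow $\varphi_t$ on a closed
manifold $X$. Choose any Riemannian metric $g$, with Laplacian $\Delta_g\leq0$, and put
\[
P_\epsilon=\frac1iV+i\epsilon\Delta_g,\qquad \epsilon\geq0 .
\]
When $\epsilon>0$, ellipticity makes the $L^2$ spectrum of $P_\epsilon$ discrete.
When $\epsilon=0$, one looks instead at the operator
\begin{equation}
\label{e:R}
\mathcal R(\lambda)=(P_0-\lambda)^{-1}=i\int_0^\infty e^{i\lambda t}\varphi_{-t}^*\,dt,
\qquad \Im\lambda>C_0:=\tfrac12\max|\Div V| .
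\end{equation}
As a family of maps $C^\infty(X)\to\mathcal D'(X)$ it continues meromorphically to $\CC$
-- see Butterley--Liverani \cite{BuLi}, Faure--Sj\"ostrand \cite{FaSj} and
Dyatlov--Zworski \cite{DZ16}; this fact is not assumed below but reproved.
The poles are the \emph{Pollicott--Ruelle resonances} \cite{Po,Ru}, and the
multiplicity of a resonance is the rank of the residue.
Equivalently, they are the eigenvalues of $P_0$ on anisotropic Sobolev spaces, counted
with algebraic multiplicity. Indeed, $C^\infty(X)$ is dense in those spaces, and the
resolvent there agrees with \eqref{e:R} for large $\Im\lambda$.

This note gives a new proof of the following result of Dyatlov--Zworski
\cite[Theorem~1 and \S5]{DZ15}.

\begin{theo}
\label{t:1}
1. As $\epsilon\to0+$, the eigenvalues of $P_\epsilon$ converge to the
Pollicott--Ruelle resonances, uniformly on compact sets and with multiplicities.
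That is, let $\Omega\subset\CC$ be a bounded open set with no resonances on
$\partial\Omega$. For small $\epsilon>0$ there are no eigenvalues of $P_\epsilon$ on
$\partial\Omega$, and $\Omega$ contains as many eigenvalues as resonances, both counted
with multiplicity.

2. Let $\Gamma$ bound a closed disc which is centered at a resonance $\lambda_0$ and
contains no other resonance. Put
\[
\Pi_\epsilon=-\frac1{2\pi i}\oint_\Gamma(P_\epsilon-\lambda)^{-1}d\lambda\quad(\epsilon>0),
\qquad
\Pi_0=-\frac1{2\pi i}\oint_\Gamma\mathcal R(\lambda)\,d\lambda .
\]
There is $\epsilon_0>0$ such that for every $j$ and some $s_j$,
\[
\Pi_\epsilon\in C^j\big([0,\epsilon_0];\mathcal L(H^{s_j},H^{-s_j})\big).
\]
If $\lambda_0$ is simple, the eigenvalue converging to it is a $C^\infty$ function of
$\epsilon$ up to $\epsilon=0$.
\end{theo}

The proof in \cite{DZ15} works in two semiclassical calculi. An elliptic estimate
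removes frequencies above $1/\epsilon$. The remaining ones are treated with propagation
of singularities and with radial source and sink estimates, and the eigenvalues are then
followed as zeros of Fredholm determinants. Drouot \cite{Dr} extended this scheme to
kinetic Brownian motion.

Closest to the present note is the work of Dang--Rivi\`ere \cite{DaRi} on gradient flows.
They carried the argument of \cite{DZ15} over to the framework of \cite{FaSj}, which is
based on weights of variable order and on the sharp G\aa rding inequality.
Guedes Bonthonneau--J\'ez\'equel \cite{GBJ} obtained a global version of the theorem for
Gevrey flows, using energy estimates and an FBI transform. For the earlier results on
Anosov maps see Blank--Keller--Liverani \cite{BKL} and Faure--Roy--Sj\"ostrand \cite{FRS}.

\smallsection{Outline of the proof}
There are three steps.
\begin{itemize}
\item In \S\ref{s:weight} we quantize the weight $\sqrt{1+q^2}-q$, where $q$ is given by
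the explicit formula \eqref{e:q}. The resulting operator $A$ and its inverse both have
order $1/32$. Strong anisotropy is obtained by taking powers $A^N$, so one fixed symbol
class suffices.
\item In \S\ref{s:energy} we pair the conjugated equation with
$u+\eta(1-\Delta_g)^{-1/2}Vu$. This one multiplier controls the hyperbolic directions,
the flow direction and the viscosity, for all $\epsilon\in[0,1]$ and at all frequencies.
\item In \S\ref{s:conv} we differentiate in $\epsilon>0$ and pass to the limit in
operator norm. The domain and the Fredholm properties of the conjugated operator at
$\epsilon=0$ never have to be studied.
\end{itemize}
The analytic input consists of the textbook rules listed in \S\ref{s:pdo} and the
analytic Fredholm theorem. We use no semiclassical parameter, microlocal partition of
unity, propagation or radial estimate, variable order calculus, sharp G\aa rding
inequality or determinant.

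Several ingredients are borrowed. Conjugation by a quantized escape function was brought
to hyperbolic dynamics in \cite{FRS,FaSj}. The function $q$ is a cotangent variant of the
Lyapunov quadratic forms of Lewowicz \cite{Le}. The compact absorbing term and the
differentiation in $\epsilon$ with loss of derivatives are taken from \cite{DZ15}.
Keeping the viscosity inside an energy estimate for the conjugated operator is an idea
found in \cite{DaRi,GBJ}. The square root argument in \S\ref{s:energy} is the classical
proof of the elementary G\aa rding inequality, and \eqref{e:BS} is the Birman--Schwinger
formula. The simplification comes from the choice of the weight and of the multiplier.

The paper \cite{DZ15} also contains a separate result, a high energy resolvent bound for
contact flows based on the theory of normally hyperbolic trapping. It is not considered here.

\section{Preliminaries}

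\smallsection{Notation}
The inner product $\langle\bullet,\bullet\rangle$, the norm $\|\bullet\|$, adjoints and
divergences refer to the Riemannian density. We write
\[
\Lambda=(1-\Delta_g)^{1/2},\qquad \|u\|_r=\|\Lambda^ru\|,\qquad
\langle\xi\rangle=(1+|\xi|_g^2)^{1/2},
\]
and $H^r$ is the Sobolev space with norm $\|\bullet\|_r$. By the spectral theorem, for
$r''<r'<r$ and any $\tau>0$,
\begin{equation}
\label{e:interp}
\|u\|_{r'}^2\leq\tau\|u\|_r^2+C_\tau\|u\|_{r''}^2 .
\end{equation}

\subsection{Dynamical systems}
The Anosov property means that there is a continuous invariant splitting
$TX=\RR V\oplus E_s\oplus E_u$ such that, for some $C,\theta>0$,
\[
|d\varphi_tv_s|\leq Ce^{-\theta t}|v_s|,\quad
|d\varphi_{-t}v_u|\leq Ce^{-\theta t}|v_u|,\qquad
v_s\in E_s,\ v_u\in E_u,\ t\geq0 .
\]
The symbol of $P_0$ is $p(x,\xi)=\xi(V_x)$. Its Hamilton vector field $H_p$ generates the
flow $(x,\xi)\mapsto(\varphi_t(x),\xi_t)$, where $\xi_t=\xi\circ d\varphi_t(x)^{-1}$.

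Suppose that $\xi(V_x)=0$. Take a unit vector $v$ with $\xi(v)=|\xi|$, and let $v_s,v_u$
be its stable and unstable components. They are uniformly bounded, and
$|\xi|=\xi_t(d\varphi_tv_s)+\xi_{-t}(d\varphi_{-t}v_u)$. Hence
\begin{equation}
\label{e:hyp}
p(x,\xi)=0\ \Longrightarrow\ |\xi_t|+|\xi_{-t}|\geq C^{-1}e^{\theta t}|\xi|,\qquad t\geq0 .
\end{equation}
This is the only consequence of hyperbolicity that we use.

Integration by parts gives $|\Re\langle Vu,u\rangle|\leq C_0\|u\|^2$. It follows that
$\|\varphi_{-t}^*\|_{L^2\to L^2}\leq e^{C_0t}$ for $t\geq 0$, so the integral \eqref{e:R}
converges. Taking the imaginary part of $\langle(P_\epsilon-\lambda)u,u\rangle$, we also get
\begin{equation}
\label{e:L2}
\|(P_\epsilon-\lambda)^{-1}\|_{L^2\to L^2}\leq(\Im\lambda-C_0)^{-1},
\qquad \Im\lambda>C_0,\quad\epsilon>0 .
\end{equation}

\subsection{Pseudodifferential operators}
\label{s:pdo}
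For $0\leq\nu<\frac12$, let $S^m_\nu$ be H\"ormander's class $S^m_{1-\nu,\nu}(T^*X)$,
defined in local coordinates by
\[
|\partial_x^\alpha\partial_\xi^\beta a|\leq
C_{\alpha\beta}\langle\xi\rangle^{m-|\beta|+\nu(|\alpha|+|\beta|)} .
\]
Let $a\in S^m_\nu$ be real, with $m\geq0$, and let $\psi\in C^\infty(\RR)$ have bounded
derivatives of all orders $\geq1$. By the chain rule, a derivative of $\psi(a)$ of order
$\ell\geq1$ is a sum of products of at most $\ell$ derivatives of $a$, with bounded
coefficients. Therefore
\begin{equation}
\label{e:chain}
\psi(a)\in S^m_{\nu+m},\qquad\text{and }\ \psi(a)\in S^0_{\nu+m}\ \text{ if $\psi$ is bounded.}
\end{equation}

We fix once and for all
\[
\delta=\tfrac1{32},\qquad\mu=1-6\delta=\tfrac{13}{16},
\]
together with a quantization $\Op$. We denote by $\Psi^m$ the operators with symbols in
$S^m_{3\delta}$, smoothing operators included. The following facts are standard -- see
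\cite[Chapters~3,~4]{GrSj} or \cite[Chapter~I]{Sh}. Elements of $\Psi^m$ are bounded
$H^r\to H^{r-m}$, and $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$. An element of $I+\Psi^{-m}$,
$m>0$, has an inverse modulo smoothing operators in $I+\Psi^{-m}$. For
$a\in S^m_{3\delta}$ and $a'\in S^{m'}_{3\delta}$,
\begin{gather*}
\Op(a)\Op(a')\in\Op(aa')+\Psi^{m+m'-\mu},\qquad
\Op(a)^*\in\Op(\bar a)+\Psi^{m-\mu},\\
[\Op(a),\Op(a')]\in\tfrac1i\Op(H_aa')+\Psi^{m+m'-2\mu}.
\end{gather*}
In particular $[\Psi^m,\Psi^{m'}]\subset\Psi^{m+m'-\mu}$ and
$[V,\Op(a)]\in\Op(H_pa)+\Psi^{m+1-2\mu}$.

Finally, $\Lambda^r$ is a classical pseudodifferential operator of order $r$ with
principal symbol $\langle\xi\rangle^r$ \cite[Chapter~II]{Sh}. Commutators of classical
operators gain a full order, so
\begin{equation}
\label{e:Y}
Y_r:=\Lambda^rV\Lambda^{-r}-V\in\Psi^0 .
\end{equation}

\section{Construction of the weight}
\label{s:weight}

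Using \eqref{e:hyp}, fix $T>0$ such that
$|\xi_T|^\delta+|\xi_{-T}|^\delta\geq5|\xi|^\delta$ on $\{p=0\}$. Define
\begin{equation}
\label{e:q}
q(x,\xi)=\int_0^T\big(\langle\xi_t\rangle^\delta-\langle\xi_{-t}\rangle^\delta\big)\,dt,
\qquad w=\sqrt{1+q^2}-q,\qquad b=\frac{H_pq}{\sqrt{1+q^2}} .
\end{equation}
Note that $1/w=\sqrt{1+q^2}+q$ and $H_pw=-bw$.

\begin{lemm}
\label{l:escape}
The functions $w$, $1/w$ and $b$ belong to $S^\delta_\delta$. There are $c_0,\kappa>0$ such that
\[
b(x,\xi)\geq c_0\qquad\text{when }\ |p(x,\xi)|\leq\kappa|\xi|,\ \ |\xi|\geq1 .
\]
\end{lemm}

\begin{proof}
Since $\xi\mapsto\xi_t$ is linear and invertible, both $q$ and
\[
H_pq=\langle\xi_T\rangle^\delta+\langle\xi_{-T}\rangle^\delta-2\langle\xi\rangle^\delta
\]
lie in $S^\delta_0$. The first claim now follows from \eqref{e:chain}. By homogeneity and
compactness there is $\kappa>0$ such that
$|\xi_T|^\delta+|\xi_{-T}|^\delta\geq4|\xi|^\delta$ for $|p|\leq\kappa|\xi|$. If also
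$|\xi|\geq1$, then $4|\xi|^\delta\geq3\langle\xi\rangle^\delta$, and so
$H_pq\geq\langle\xi\rangle^\delta\geq c_0\sqrt{1+q^2}$.
\end{proof}

\begin{lemm}
\label{l:A}
There is $A\in\Psi^\delta$, with an inverse $A^{-1}\in\Psi^\delta$, such that for every
integer $N\geq1$ and every $Y\in\Psi^m$,
\begin{equation}
\label{e:conj}
A^NYA^{-N}\in Y+\Psi^{m-3/4},\qquad A^NVA^{-N}\in V+N\Op(b)+\Psi^{-1/2}.
\end{equation}
\end{lemm}

\begin{proof}
Put $A_0=\frac12(\Op(w)+\Op(w)^*)\in\Op(w)+\Psi^{\delta-\mu}$. As $2\delta-\mu=-\frac34$,
we have $A_0\Op(1/w)\in I+\Psi^{-3/4}$. Hence there is
$A'\in\Op(1/w)+\Psi^{\delta-3/4}$ such that $A_0A'-I$ is smoothing, and so is its
adjoint $A'^*A_0-I$. Thus the kernel of $A_0$ in $\mathcal D'$ is a finite dimensional
subspace of $C^\infty$, and $A_0C^\infty$ is closed in $C^\infty$. By symmetry,
$A_0C^\infty$ is the orthogonal complement of that kernel.

Let $A$ be the sum of $A_0$ and the orthogonal projection onto its kernel. Then $A$ is an
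isomorphism of $C^\infty$, and $A^{-1}-A'=A^{-1}(I-AA')$ is smoothing. We have obtained
\[
A\in\Op(w)+\Psi^{\delta-\mu},\qquad A^{-1}\in\Op(1/w)+\Psi^{\delta-3/4}.
\]

For $Y\in\Psi^m$ we get $AYA^{-1}-Y=[A,Y]A^{-1}\in\Psi^{m+2\delta-\mu}=\Psi^{m-3/4}$.
Next, $H_pw=-bw$ gives $[A,V]\in\Op(bw)+\Psi^{\delta+1-2\mu}$. The numbers
$2\delta+1-2\mu$ and $3\delta-\frac34$ are both less than $-\frac12$, so
\[
AVA^{-1}-V=[A,V]A^{-1}\in\Op(b)+\Psi^{-1/2}.
\]
This is \eqref{e:conj} for $N=1$. The general case follows by induction, because
conjugation by $A$ preserves $\Psi^{-1/2}$ and changes $\Op(b)$ by an element of
$\Psi^{\delta-3/4}\subset\Psi^{-1/2}$.
\end{proof}

\section{An energy bound for the modified operator}
\label{s:energy}

For an integer $N$ and a constant $M>0$, both to be chosen, we put
\[
\widetilde P_\epsilon=A^NP_\epsilon A^{-N},\qquad J=M\Lambda^{-N}.
\]

\begin{prop}
\label{p:main}
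Given $R>0$ and an integer $k\geq1$, there are $N\geq2k$ and $M$ with the following
property. For $0<\epsilon\leq1$, $|\lambda|\leq R$ and all integers $r$ with $|r|\leq2k$, the operator
$\widetilde P_\epsilon-iJ^2-\lambda:H^{r+2}\to H^r$ has an inverse $G_\epsilon(\lambda)$, and
\begin{equation}
\label{e:main}
\|G_\epsilon(\lambda)\|_{H^r\to H^r}\leq2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:Y} and \eqref{e:conj},
\[
L:=i\Lambda^r(\widetilde P_\epsilon-iJ^2-\lambda)\Lambda^{-r}
=V+Z+\epsilon W+M^2\Lambda^{-2N},
\]
where
\[
Z\in N\Op(b)+Y_r-i\lambda+\Psi^{-1/2},\qquad W\in\Lambda^2+\Psi^{5/4},
\]
and the remainders depend only on $N$ and $r$.

We choose the constants in the following order. First let
\[
C_1=2+R+C_0+\max_{|r|\leq2k}\|Y_r\|_{L^2\to L^2}.
\]
Then take $N\geq2k$ with $Nc_0\geq C_1+1$. Then take $\eta>0$ so small that the zeroth
order operator $\eta\Lambda^{-1}V$ has norm at most $\frac12$ on $H^1$, $L^2$ and $H^{-N}$.
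The multiplier
\[
U=I+\eta\Lambda^{-1}V
\]
then satisfies
\begin{equation}
\label{e:U}
\|Uu\|\leq\tfrac32\|u\|,\qquad
\Re\langle\Lambda^{2s}u,Uu\rangle\geq\tfrac12\|u\|_s^2\quad\text{for }s=1\text{ and }s=-N .
\end{equation}
We now bound $\Re\langle Lu,Uu\rangle$ from below for $u\in C^\infty$. The constants $C$
do not depend on $u,\epsilon,\lambda,r$ or $M$.

\smallsection{The viscous term}
By \eqref{e:U} and \eqref{e:interp},
\begin{equation}
\label{e:visc}
\Re\langle Wu,Uu\rangle\geq\tfrac12\|u\|_1^2-C\|u\|_{5/8}^2\geq-C\|u\|_{-N}^2 .
\end{equation}

\smallsection{The transport term}
The definition of $C_1$, and the Cauchy--Schwarz inequality together with
$Z\in\Psi^\delta$, give
\begin{align*}
\Re\langle(V+Z)u,u\rangle
&\geq N\Re\langle\Op(b)u,u\rangle-(C_1-2)\|u\|^2-C\|u\|_{-1/4}^2,\\
\Re\langle(V+Z)u,\Lambda^{-1}Vu\rangle
&\geq\tfrac12\|Vu\|_{-1/2}^2-\tfrac12\|Zu\|_{-1/2}^2
\geq\tfrac12\|Vu\|_{\delta-1}^2-C\|u\|_{-1/4}^2 .
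\end{align*}
We add $\eta$ times the second line to the first. Since
$V^*\Lambda^{2\delta-2}V\in\Op(p^2\langle\xi\rangle^{2\delta-2})+\Psi^{-1/2}$, the result is
\begin{gather*}
\Re\langle(V+Z)u,Uu\rangle\geq2\|u\|^2+\Re\langle\Op(a)u,u\rangle-C\|u\|_{-1/4}^2,\\
a:=Nb+\tfrac\eta2\,p^2\langle\xi\rangle^{2\delta-2}-C_1\in S^{2\delta}_\delta .
\end{gather*}

We claim that $a\geq1$ for large $|\xi|$. Where $|p|\leq\kappa|\xi|$, this follows from
Lemma~\ref{l:escape} and the choice of $N$. Elsewhere the second term of $a$ grows like
$|\xi|^{2\delta}$, while $b=\mathcal O(\langle\xi\rangle^\delta)$.

Take a real $\psi\in C^\infty(\RR)$ equal to $\sqrt t$ for $t\geq1$ and to $0$ for $t\leq0$.
By \eqref{e:chain}, $\psi(a)\in S^{2\delta}_{3\delta}$, and by the claim $a-\psi(a)^2$ is
compactly supported. As $4\delta-\mu<-\frac12$,
\[
\Op(a)\in\Op(\psi(a))^*\Op(\psi(a))+\Psi^{-1/2}.
\]
Thus $\Re\langle\Op(a)u,u\rangle\geq-C\|u\|_{-1/4}^2$, and \eqref{e:interp} yields
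\begin{equation}
\label{e:transp}
\Re\langle(V+Z)u,Uu\rangle\geq\|u\|^2-C\|u\|_{-N}^2 .
\end{equation}

\smallsection{Conclusion}
From \eqref{e:U}, \eqref{e:visc}, \eqref{e:transp} and $0<\epsilon\leq1$ we obtain
\[
\tfrac32\|Lu\|\,\|u\|\geq\Re\langle Lu,Uu\rangle
\geq\|u\|^2+\big(\tfrac12M^2-C\big)\|u\|_{-N}^2 .
\]
For $M$ large this gives $\|u\|\leq2\|Lu\|$, and by density the same holds for $u\in H^2$.
The operator $L:H^2\to L^2$ differs from the isomorphism $\epsilon\Lambda^2$ by an element
of $\Psi^{5/4}$, so it is Fredholm of index zero. Being injective, it is invertible, and
\eqref{e:main} follows.
\end{proof}

\section{Convergence of eigenvalues and projections}
\label{s:conv}

Fix $R>C_0$ and $k\geq1$, and take $N$ and $M$ from Proposition~\ref{p:main}. Throughout
this section $\lambda$ lies in the open disc $D(0,R)$.

\begin{lemm}
\label{l:smooth}
The families
\[
G_\epsilon(\lambda):H^{2k}\to L^2,\qquad
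G_\epsilon(\lambda)J:L^2\to L^2,\qquad JG_\epsilon(\lambda):L^2\to L^2
\]
extend to $C^{k-1}$ functions of $\epsilon\in[0,1]$, with values in bounded holomorphic
functions of $\lambda$ and with respect to the operator norm.
\end{lemm}

\begin{proof}
For $\epsilon>0$, $G_\epsilon(\lambda)$ is the inverse of an isomorphism which is affine
in $(\epsilon,\lambda)$. It is therefore analytic in these variables, and
\[
\partial_\epsilon^jG_\epsilon=j!\,(-iG_\epsilon\widetilde\Delta)^jG_\epsilon,\qquad
\widetilde\Delta:=A^N\Delta_gA^{-N}\in\Psi^2 .
\]
By \eqref{e:main}, for $j\leq k$ these derivatives are bounded $H^{2k}\to L^2$ and
$L^2\to H^{-2k}$, uniformly in $\epsilon\in(0,1]$ and $\lambda$. The operator $J$ maps
$L^2\to H^{2k}$ and $H^{-2k}\to L^2$. So each of the three families has $k$ bounded
derivatives on $(0,1]$, which implies the statement.
\end{proof}

We denote the limits at $\epsilon=0$ by $G_0$, $G_0J$ and $JG_0$. For $0\leq\epsilon\leq1$
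we define the compact operator $K_\epsilon(\lambda)=iJG_\epsilon(\lambda)J$ on $L^2$.

Let $\epsilon>0$. The operators $\widetilde P_\epsilon-\lambda=G_\epsilon^{-1}+iJ^2:H^2\to L^2$
and $I+K_\epsilon$ are Fredholm of index zero. If one of them is invertible then so is
the other, since multiplying out verifies the identities
\begin{gather}
\label{e:BS}
(\widetilde P_\epsilon-\lambda)^{-1}=G_\epsilon+F_\epsilon,\qquad
F_\epsilon:=-iG_\epsilon J(I+K_\epsilon)^{-1}JG_\epsilon,\\
\label{e:BS2}
(I+K_\epsilon)^{-1}=I-iJ(\widetilde P_\epsilon-\lambda)^{-1}J .
\end{gather}
By elliptic regularity $P_\epsilon$ and $\widetilde P_\epsilon$ have the same eigenvalues.
Away from them,
\begin{equation}
\label{e:res}
(P_\epsilon-\lambda)^{-1}f=A^{-N}\big(G_\epsilon(\lambda)+F_\epsilon(\lambda)\big)A^Nf,
\qquad f\in C^\infty .
\end{equation}

\begin{lemm}
\label{l:mero}
The set $\Sigma$ of $\lambda\in D(0,R)$ for which $I+K_0(\lambda)$ is not invertible is
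discrete. The formula in \eqref{e:BS} defines a meromorphic family $F_0(\lambda)$ with
poles in $\Sigma$, and $A^{-N}(G_0+F_0)A^N$ is the meromorphic continuation of
$\mathcal R(\lambda)$ to $D(0,R)$.
\end{lemm}

\begin{proof}
Let $\Im\lambda>C_0$. The operators $JA^N$ and $A^{-N}J$ have negative order, so
\eqref{e:L2} and \eqref{e:BS2} bound $(I+K_\epsilon(\lambda))^{-1}$ uniformly in
$\epsilon>0$. As $K_\epsilon\to K_0$ in norm, $I+K_0(\lambda)$ is invertible. The analytic
Fredholm theorem \cite[Theorem~D.4]{Zw} says that if a holomorphic family of Fredholm
operators on a connected domain is invertible at one point, then it is invertible off a
discrete set and its inverse is meromorphic, with poles of finite rank. This proves the
first two claims.

Keep $\Im\lambda>C_0$ and let $f\in C^\infty$. By \eqref{e:res} and Lemma~\ref{l:smooth},
$(P_\epsilon-\lambda)^{-1}f$ converges in $\mathcal D'$ to $u=A^{-N}(G_0+F_0)A^Nf$. Hence
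$(P_0-\lambda)u=f$, and $u\in L^2$ by \eqref{e:L2}. In the sense of distributions,
\[
\partial_t\big(e^{i\lambda t}\varphi_{-t}^*u\big)=-ie^{i\lambda t}\varphi_{-t}^*f .
\]
Since $e^{i\lambda t}\varphi_{-t}^*u\to0$ in $L^2$ as $t\to\infty$, integration over
$t\geq0$ gives $u=\mathcal R(\lambda)f$.
\end{proof}

As $R$ is arbitrary, $\mathcal R(\lambda)$ continues meromorphically to all of $\CC$.

\begin{proof}[Proof of Theorem \ref{t:1}]
1. Take $R$ with $\overline\Omega\subset D(0,R)$. On any compact subset of
$D(0,R)\setminus\Sigma$, Lemma~\ref{l:smooth} shows that $I+K_\epsilon$ has a uniformly
bounded inverse for small $\epsilon\geq0$. On such a set $P_\epsilon$ therefore has no
eigenvalues, and $F_\epsilon:L^2\to L^2$ is $C^{k-1}$ in $\epsilon$ up to $\epsilon=0$,
uniformly in $\lambda$.

Let $\lambda_0\in\Sigma$, and let $\Gamma$ bound a closed disc in $D(0,R)$ which is
centered at $\lambda_0$ and contains no other point of $\Sigma$. For small $\epsilon\geq0$ put
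\[
\widetilde\Pi_\epsilon=-\frac1{2\pi i}\oint_\Gamma F_\epsilon(\lambda)\,d\lambda:L^2\to L^2 .
\]
Since $G_\epsilon$ is holomorphic, \eqref{e:BS} shows that for $\epsilon>0$ this is a
spectral projection of $\widetilde P_\epsilon$, and it has finite rank. The family is norm
continuous up to $\epsilon=0$, so $\widetilde\Pi_0$ is a projection as well. Two
projections at distance less than $1$ have equal ranks, so the rank $m$ of
$\widetilde\Pi_\epsilon$ is constant for small $\epsilon\geq0$. By \eqref{e:res} and
Lemma~\ref{l:mero},
\begin{equation}
\label{e:proj}
\Pi_\epsilon=A^{-N}\widetilde\Pi_\epsilon A^N\quad\text{on }C^\infty,\qquad
\text{for all small }\epsilon\geq0 .
\end{equation}
The space $A^NC^\infty=C^\infty$ is dense in $L^2$, so $\Pi_\epsilon$ has rank $m$ too. In
other words, $P_\epsilon$ has exactly $m$ eigenvalues inside $\Gamma$, and the residue of
$\mathcal R$ at $\lambda_0$ has rank $m$.

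Moreover $m\geq1$. Otherwise, for small $\epsilon>0$, $(I+K_\epsilon)^{-1}$ would be
holomorphic inside $\Gamma$ and uniformly bounded on $\Gamma$. The maximum principle would
bound it uniformly at $\lambda_0$, and $I+K_0(\lambda_0)$ would be invertible.

Thus $\Sigma$ is exactly the set of resonances in $D(0,R)$. Surround the finitely many
resonances in $\Omega$ by small disjoint open discs contained in $\Omega$. For small
$\epsilon$ each disc contains the right number of eigenvalues, and the rest of
$\overline\Omega$, a compact set disjoint from $\Sigma$, contains none.

2. By part 1, there is $\epsilon_0>0$ such that $\Gamma$ avoids the spectrum of
$P_\epsilon$ for $0<\epsilon\leq\epsilon_0$. On that interval $\Pi_\epsilon:L^2\to L^2$ is
analytic in $\epsilon$. Given $j$, run the argument above with $k=j+1$ and
$\Gamma\subset D(0,R)$. Then $\widetilde\Pi_\epsilon$ is $C^j$ near $\epsilon=0$, and
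\eqref{e:proj} gives the claim with $s_j=N$.

If $\lambda_0$ is simple, choose $f,f'\in C^\infty$ with $\langle\Pi_0f,f'\rangle\neq0$.
For small $\epsilon>0$ the eigenvalue inside $\Gamma$ equals
$\langle\Pi_\epsilon f,P_\epsilon^*f'\rangle/\langle\Pi_\epsilon f,f'\rangle$, and this
quotient is smooth up to $\epsilon=0$.
\end{proof}

\noindent\textbf{Remark.}
The proof also applies on a Hermitian vector bundle. There $V$ may be any first order
differential operator with the scalar principal symbol $ip$, and $\Delta_g$ any symmetric
nonpositive second order differential operator with the scalar principal symbol
$-|\xi|_g^2$. One replaces $\varphi_{-t}^*$ by $e^{-tV}$ and $C_0$ by the norm of
$\frac12(V+V^*)$. Every commutator above has a factor with scalar principal symbol, so the
orders of all remainders are unchanged.

\end{document}
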